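\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\overline{\mathbb{E}}}
\newcommand{\oT}{\mathcal{T}}
\newcommand{\cT}{\overline{\mathcal{T}}}
\newcommand{\oD}{\mathcal{D}}
\newcommand{\cD}{\overline{\mathcal{D}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\theenumi}{\alph{enumi}}

\title[A sum of squares proof of Suffridge's convolution theorem]{A sum of
  squares proof of Suffridge's convolution theorem for polynomials with zeros
  in the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Suffridge polynomials, Grace's theorem, Lagrange's identity}

\subjclass[2020]{30C10, 30C15}

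\begin{document}

\begin{abstract}
  Suffridge's convolution theorem concerns polynomials whose zeros lie on the
  unit circle and keep a given angular distance from each other. In 2014
  Lamprecht deduced from it a corresponding theorem for a class of polynomials
  with zeros in the unit disk. We give a short proof of all three parts of
  Lamprecht's theorem. It does not assume Suffridge's theorem, but proves it
  along the way. The main step is a consequence of Lagrange's identity which
  writes a certain difference of squared moduli as a nonnegative combination
  of differences of the same kind in lower degree.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The work of Grace \cite{grace} from 1902 and of Szeg\"o \cite{szegoe} from
1922 shows that a suitably weighted coefficientwise product of polynomials
keeps zeros inside a disk. For the open unit disk $\D$ the statement is the
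following.

\begin{theorem}[Grace-Szeg\"o]
  \label{thm:grace}
  Suppose $\sum_{k=0}^{n}\binom{n}{k}a_{k}z^{k}$ and
  $\sum_{k=0}^{n}\binom{n}{k}b_{k}z^{k}$ have degree $n$, with all zeros in
  $\overline{\D}$ and in $\D$, respectively. Then all zeros of
  $\sum_{k=0}^{n}\binom{n}{k}a_{k}b_{k}z^{k}$ lie in $\D$.
\end{theorem}

In 1976 Suffridge \cite{suffridge} proved a $q$-analog for polynomials with
separated zeros on the unit circle $\T$. In the limit it yields the
P\'olya-Schoenberg conjecture, first proved by Ruscheweyh and Sheil-Small
\cite{ruschsheil}. Lamprecht gave another proof of Suffridge's theorem
\cite{lam11}, found a version for real zeros \cite{lam12}, and then extended
the theorem to polynomials with zeros in the disk \cite{lam14}. Here we derive
this last result, together with Suffridge's convolution theorem, from one
elementary inequality.

\subsection{The main result: Lamprecht's extension of Suffridge's convolution
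  theorem}
\label{sec:main}

Throughout, $n\geq 1$, $\E:=\{z\in\C:|z|>1\}$, $\cE:=\E\cup\T$, and $*$ denotes
the Hadamard product, $\sum a_{k}z^{k}*\sum b_{k}z^{k}:=\sum a_{k}b_{k}z^{k}$.
Set $Q_{0}:=1$ and
\begin{equation*}
  Q_{m}(\lambda;z):=\prod_{j=1}^{m}\bigl(1+e^{i(2j-m-1)\lambda/2}z\bigr)
  =:\sum_{k=0}^{m}C_{k}^{(m)}(\lambda)z^{k}.
\end{equation*}
We have $C_{k}^{(m)}(0)=\binom{m}{k}$, and the $q$-binomial theorem gives
(cf. \cite[Ch.~7]{sheil})
\begin{equation*}
  C_{k}^{(m)}(\lambda)=\prod_{j=1}^{k}
  \frac{\sin((m+1-j)\lambda/2)}{\sin(j\lambda/2)},\qquad 0<m\lambda<2\pi.
\end{equation*}
Hence, for $\lambda\in[0,\frac{2\pi}{n})$ and $m\leq n$, the coefficients of
$Q_{m}$ are positive and palindromic, the first and the last being $1$. Every
polynomial $F$ of degree $m$ is therefore of the form $F=f*Q_{m}(\lambda;z)$
with a unique $f$ of degree $m$. We always denote this polynomial by the
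corresponding lower case letter. For $F$ and $G$ of degree $n$ one sets
\begin{equation*}
  F*_{\lambda}G:=f*g*Q_{n}(\lambda;z)=f*G=g*F.
\end{equation*}

The class $\cT_{n}(\lambda)$ consists of the polynomials of degree $n$ whose
zeros, counted with multiplicity, lie on $\T$ at mutual angular distances
$\geq\lambda$. Requiring distances $>\lambda$ defines $\oT_{n}(\lambda)$. In
degree $0$ both classes consist of the nonzero constants.

\begin{theorem}[Suffridge's convolution theorem]
  \label{thm:suffridge}
  Let $\lambda\in[0,\frac{2\pi}{n})$. If $F\in\cT_{n}(\lambda)$ and
  $G\in\oT_{n}(\lambda)$, then $F*_{\lambda}G\in\oT_{n}(\lambda)$.
\end{theorem}

Write $F_{\pm}(z):=F(e^{\pm i\lambda/2}z)$. For $\lambda\in(0,\frac{2\pi}{n})$
let $\cD_{n}(\lambda)$ and $\oD_{n}^{\circ}(\lambda)$ be the classes of
polynomials $F$ of degree $n$ for which
\begin{equation}
  \label{eq:def}
  \Im\left(e^{-in\lambda/2}\frac{F_{+}}{F_{-}}\right)>0
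\end{equation}
holds in $\E$ and in $\cE$, respectively.\footnote{It makes no difference
  whether common factors are cancelled first. If the reduced quotient has no
  zero or pole on a circle $|z|=\rho$, then the set of zeros of $F$ on this
  circle is invariant under rotation by $\lambda$. Since $n\lambda<2\pi$, it
  is empty.}
The classes $\cD_{n}(0)$ and $\oD_{n}^{\circ}(0)$ consist of the polynomials of
degree $n$ with all zeros in $\overline{\D}$ and in $\D$, respectively. In all
cases
\begin{equation*}
  \oD_{n}(\lambda):=\oD_{n}^{\circ}(\lambda)\cup\oT_{n}(\lambda).
\end{equation*}
This union is disjoint, because members of $\oD_{n}^{\circ}(\lambda)$ have no
zeros in $\cE$.

If $\mathcal{C}_{n}(\lambda)$ is any of these classes, then
$\mathcal{PC}_{n}(\lambda)$ is the set of $f$ of degree $n$ with
$f*Q_{n}(\lambda;z)\in\mathcal{C}_{n}(\lambda)$. The polynomials
$a\sum_{k=0}^{n}b^{k}z^{k}$ with $a\neq0$ and $b\in\T$ are called
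\emph{pre-extremal}. The \emph{$n$-inverse} of a polynomial $U$ of degree
$\leq n$ is $U^{*n}(z):=z^{n}\overline{U(1/\overline{z})}$. The result we are
going to prove is \cite[Thm.~7]{lam14}.

\begin{theorem}[Lamprecht]
  \label{thm:main}
  Let $\lambda\in[0,\frac{2\pi}{n})$.
  \begin{enumerate}
  \item \label{it:conv} A polynomial $G$ of degree $n$ belongs to
    $\oD_{n}(\lambda)$ if, and only if, $F*_{\lambda}G\in\oD_{n}(\lambda)$ for
    every $F\in\cD_{n}(\lambda)$.
  \item \label{it:mono} Suppose $f\in\mathcal{P}\cD_{n}(\lambda)$ and none of
    the polynomials $f+\zeta f^{*n}$, $\zeta\in\T$, is pre-extremal. Then
    $f\in\mathcal{PD}_{n}(\mu)$ for every $\mu\in(\lambda,\frac{2\pi}{n})$.
  \item \label{it:union} A polynomial $f(z)=\sum_{k=0}^{n}a_{k}z^{k}$ with
    $|a_{0}|<|a_{n}|$ lies in
    $\mathcal{PD}_{n}(\lambda)\setminus\mathcal{PT}_{n}(\lambda)$ for some
    $\lambda\in[0,\frac{2\pi}{n})$ if, and only if,
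    \begin{equation}
      \label{eq:half}
      \Re\frac{f(z)-a_{0}}{a_{n}z^{n}-a_{0}}>\frac{1}{2},\qquad z\in\cE.
    \end{equation}
  \end{enumerate}
\end{theorem}

\subsection{The main tool: An inequality for polynomials of consecutive
  degrees}
\label{sec:tool}

For polynomials $f$ and $R$ we abbreviate $f*(zR(z))$ by $f*zR$ and consider
the real function
\begin{equation*}
  W(f,R):=|f*zR|^{2}-|f*R|^{2}.
\end{equation*}

\begin{theorem}
  \label{thm:key}
  Let $\lambda\in[0,\frac{2\pi}{n})$, $F\in\cT_{n}(\lambda)$, and
  $R\in\cT_{n-1}(\lambda)$.
  \begin{enumerate}
  \item \label{it:ineq} In $\E$ we have
    $W(f,R)\geq(1-|z|^{-2})\,|f*zR|^{2}$.
  \item \label{it:strict} If $F\in\oT_{n}(\lambda)$, or if
    $R\in\oT_{n-1}(\lambda)$ and $f$ is not pre-extremal, then $f*zR$ has no
    zeros in $\cE$.
  \end{enumerate}
\end{theorem}

The reason for (\ref{it:ineq}) is an exact formula,
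\begin{equation}
  \label{eq:rec}
  W(f,R)=(1-|z|^{-2})\,|f*zR|^{2}+\sum_{j<k}w_{jk}\,W(r,P_{jk}).
\end{equation}
Here $w_{jk}\geq0$, and $P_{jk}$ is a rotation of $F$ with two zeros removed.
Removing zeros preserves separation, so the pairs $(R,P_{jk})$ are of the same
kind as $(F,R)$, with both degrees lowered by one. Iterating (\ref{eq:rec})
exhibits $W(f,R)$ as $1-|z|^{-2}$ times a sum of squared moduli of
polynomials.

The three parts of Theorem \ref{thm:main} correspond to three choices of $R$:
a rotation of one factor with one zero removed, the polynomial
$Q_{n-1}(\mu;z)$, and the polynomial $1+z+\cdots+z^{n-1}$.

\subsection{Relation to earlier proofs}
\label{sec:earlier}

The proof in \cite{lam14} takes Suffridge's results as its input. It combines
them with the theorems of Hermite-Biehler and Hermite-Kakeya and, for
(\ref{it:conv}), with an analysis of how the zeros of a two-parameter family of
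polynomials move along $\T$. We use none of these, nor Theorem
\ref{thm:grace}. Our only tools from analysis are the maximum principle and
the argument principle, and the case $\lambda=0$ is covered by the same
argument.

Several ideas are taken from earlier work. The reduction to the polynomials
$F+\zeta F^{*n}$ is Lamprecht's \cite[Thm.~9]{lam14}, and Lemma \ref{lem:ineq}
below is close to a reformulation used in his proof of (\ref{it:union}). Lemma
\ref{lem:gl} is essentially Suffridge's $q$-analog of the Gau\ss-Lucas theorem
(cf. \cite[Lem.~6, Thm.~10]{lam14}). We prove all of these facts again in
Section \ref{sec:prelim}. Testing a convolution on a function divided by a
linear factor is the idea behind Ruscheweyh's convolution lemma
(cf. \cite{ruschsheil,lam12}). The last step in our proof of (\ref{it:conv})
is a form of Asano's contraction \cite{asano}.

The closest relative of our induction is Lamprecht's method for real zeros
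\cite{lam12}, which adapts \cite{lam11} and was streamlined by Leake and Ryder
\cite{leakeryder}. It also rests on partial fractions, and it shows that the
convolution preserves interlacing. (For \cite{suffridge} and \cite{lam11} we
rely on the accounts in \cite{lam12,lam14,leakeryder}.) In our proof the
interlacing arguments are replaced by (\ref{eq:rec}), which we have not found
in the literature.

\section{Preliminaries}
\label{sec:prelim}

Fix $\lambda\in[0,\frac{2\pi}{n})$, put $\theta:=n\lambda/2\in[0,\pi)$, and
write $Q_{m}$ for $Q_{m}(\lambda;z)$. The coefficients of $f$ are denoted by
$a_{0},\ldots,a_{n}$. Note that $F=f*Q_{n}$ also has constant term $a_{0}$ and
leading coefficient $a_{n}$.

We have $|U^{*n}|=|U|$ on $\T$ and $(U*V)^{*n}=U^{*n}*V^{*n}$. In particular,
$F^{*n}=f^{*n}*Q_{n}$ and $(F*_{\lambda}G)^{*n}=F^{*n}*_{\lambda}G^{*n}$. We
call a polynomial $F$ of degree $n$ \emph{symmetric} if $F^{*n}=cF$ for some
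$c\in\T$. The zeros of such an $F$ are invariant under reflection in $\T$.
Polynomials of degree $n$ with all zeros on $\T$ are symmetric. If
$|a_{0}|<|a_{n}|$ and $\zeta\in\T$, then $F+\zeta F^{*n}$ has degree $n$ and is
symmetric.

Define linear operators $\Gamma$ and $\Delta$ on the polynomials $F=f*Q_{n}$ by
\begin{equation*}
  \Gamma F:=f*Q_{n-1}=\sum_{k=0}^{n-1}C_{k}^{(n-1)}(\lambda)a_{k}z^{k},\qquad
  \Delta F:=\frac{f*zQ_{n-1}}{z}
  =\sum_{k=0}^{n-1}C_{k}^{(n-1)}(\lambda)a_{k+1}z^{k}.
\end{equation*}
For $\lambda=0$ we have $\Delta F=F'/n$. The product formula for $Q_{n}$ gives
$(Q_{n})_{\pm}=(1+e^{\pm i\theta}z)Q_{n-1}$, and taking the Hadamard product
with $f$ yields
\begin{equation}
  \label{eq:pm}
  F_{\pm}=\Gamma F+e^{\pm i\theta}z\Delta F.
\end{equation}

\begin{lemma}
  \label{lem:ineq}
  A polynomial $F$ of degree $n$ belongs to $\cD_{n}(\lambda)$ (respectively,
  to $\oD_{n}^{\circ}(\lambda)$) if, and only if, $|\Gamma F|<|z\Delta F|$ in
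  $\E$ (respectively, in $\cE$). In this case $F$ has no zeros in that set.
\end{lemma}

\begin{proof}
  By (\ref{eq:pm}), $F_{-}\neq0$ wherever the inequality holds. For
  $\lambda>0$ the equivalence follows from
  \begin{equation*}
    \Im\bigl(e^{-i\theta}F_{+}\overline{F_{-}}\bigr)
    =\sin\theta\,\bigl(|z\Delta F|^{2}-|\Gamma F|^{2}\bigr),
  \end{equation*}
  which is (\ref{eq:pm}) multiplied out. For $\lambda=0$ it follows from the
  fact that, away from the zeros $z_{1},\ldots,z_{n}$ of $F$,
  \begin{equation*}
    \frac{|z\Delta F|^{2}-|\Gamma F|^{2}}{|F|^{2}}=2\Re\frac{zF'}{nF}-1
    =\frac{1}{n}\sum_{j=1}^{n}\frac{|z|^{2}-|z_{j}|^{2}}{|z-z_{j}|^{2}}.
    \qedhere
  \end{equation*}
\end{proof}

The next lemma will be applied with $S=Q_{n-1}$ and with
$S=1+z+\cdots+z^{n-1}$.

\begin{lemma}
  \label{lem:max}
  Let $f$ have degree $n$, and let $S$ have degree $n-1$ and satisfy
  $S^{*n}=zS$.
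  \begin{enumerate}
  \item \label{it:sym} If $f$ is symmetric, then $|f*S|=|f*zS|$ on $\T$.
    Moreover, $|f*S|<|f*zS|$ in $\E$ if, and only if, $f*zS$ has no zeros in
    $\E$.
  \item \label{it:nonsym} Let $|a_{0}|<|a_{n}|$, and let $\Omega$ be $\E$ or
    $\cE$. Then $|f*S|<|f*zS|$ in $\Omega$ if, and only if,
    $(f+\zeta f^{*n})*zS$ has no zeros in $\Omega$ for every $\zeta\in\T$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Set $X:=f*zS$, $Y:=f*S$, and $Z:=f^{*n}*zS=Y^{*n}$. Then $|Y|=|Z|$ on $\T$,
  and $Y/X$ and $Z/X$ take the values $0$ and $\overline{a}_{0}/a_{n}$ at
  $\infty$. If $U$ is a polynomial with $|(U/X)(\infty)|<1$, then by the
  maximum principle
  \begin{equation*}
    |U|<|X|\mbox{ in }\E\quad\Longleftrightarrow\quad
    X\mbox{ has no zeros in }\E\mbox{ and }|U|\leq|X|\mbox{ on }\T.
  \end{equation*}
  (A rational function that is bounded on $\T$ has no poles there.) In
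  (\ref{it:sym}) we have $|Z|=|X|$, and the choice $U=Y$ proves the claim. In
  (\ref{it:nonsym}) we may take both $U=Y$ and $U=Z$, so that $|Y|<|X|$ in
  $\Omega$ if, and only if, $|Z|<|X|$ in $\Omega$. The latter inequality holds
  for large $z$, and $\Omega$ is connected. It therefore holds in all of
  $\Omega$ exactly when $|Z|\neq|X|$ at every point of $\Omega$, i.e. when no
  $X+\zeta Z$ with $\zeta\in\T$ has a zero in $\Omega$.
\end{proof}

\begin{lemma}
  \label{lem:gl}
  For a symmetric polynomial $F$ of degree $n$,
  \begin{equation*}
    F\in\cT_{n}(\lambda)\quad\Longleftrightarrow\quad
    F\in\cD_{n}(\lambda)\quad\Longleftrightarrow\quad
    \Delta F\mbox{ has no zeros in }\E.
  \end{equation*}
  Moreover, $F\in\oT_{n}(\lambda)$ if, and only if, $\Delta F$ has no zeros in
  $\cE$.
\end{lemma}

\begin{proof}
  The second equivalence follows from Lemmas \ref{lem:ineq} and
  \ref{lem:max}(\ref{it:sym}). In the first one, either side forces the zeros
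  $z_{1},\ldots,z_{n}$ of $F$ to lie on $\T$, which settles the case
  $\lambda=0$. For $\lambda>0$ write
  \begin{equation*}
    e^{-i\theta}\frac{F_{+}}{F_{-}}=\prod_{j=1}^{n}m_{j},\qquad
    m_{j}(z):=e^{i\lambda/2}\,
    \frac{z-e^{-i\lambda/2}z_{j}}{z-e^{i\lambda/2}z_{j}}.
  \end{equation*}
  The M\"obius transformation $m_{j}$ maps $\E\cup\{\infty\}$ onto the upper
  half-plane, and on $\T$ it is negative precisely on the open arc $I_{j}$ of
  length $\lambda$ centered at $z_{j}$. Thus $\omega:=\sum_{j}\arg m_{j}$ is a
  positive bounded harmonic function with $\omega(\infty)=\theta<\pi$. Except
  at the endpoints of the arcs, its boundary value at a point is $\pi$ times
  the number of arcs containing the point. If the arcs are disjoint, then
  $0<\omega<\pi$ by the maximum principle, and (\ref{eq:def}) holds in $\E$. If
  two arcs overlap, then $\omega$ takes the value $\pi$ in $\E$, and
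  (\ref{eq:def}) fails. This proves the first equivalence.

  Now let $F\in\cT_{n}(\lambda)$. By Lemma \ref{lem:max}(\ref{it:sym}) a zero
  of $\Delta F$ on $\T$ is also a zero of $\Gamma F$. By (\ref{eq:pm}) the
  zeros of $\Delta F$ on $\T$ are therefore the common zeros of $F_{+}$ and
  $F_{-}$ if $\lambda>0$, and those of $F$ and $F'$ if $\lambda=0$. Such a
  point exists if, and only if, two zeros of $F$ are at distance exactly
  $\lambda$.
\end{proof}

\begin{lemma}
  \label{lem:pencil}
  Let $F$ have degree $n$.
  \begin{enumerate}
  \item \label{it:closed} If $F\in\cD_{n}(\lambda)\setminus\cT_{n}(\lambda)$,
    then $|a_{0}|<|a_{n}|$ and $F+\zeta F^{*n}\in\cT_{n}(\lambda)$ for all
    $\zeta\in\T$.
  \item \label{it:open} $F\in\oD_{n}^{\circ}(\lambda)$ if, and only if,
    $|a_{0}|<|a_{n}|$ and $F+\zeta F^{*n}\in\oT_{n}(\lambda)$ for all
    $\zeta\in\T$.
  \end{enumerate}
\end{lemma}

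\begin{proof}
  If $F$ lies in $\cD_{n}(\lambda)\setminus\cT_{n}(\lambda)$ or in
  $\oD_{n}^{\circ}(\lambda)$, then by Lemmas \ref{lem:ineq} and \ref{lem:gl}
  its zeros lie in $\overline{\D}$, but not all on $\T$. Hence
  $|a_{0}|<|a_{n}|$. The rest follows from Lemma \ref{lem:ineq}, Lemma
  \ref{lem:max}(\ref{it:nonsym}) with $S=Q_{n-1}$, and Lemma \ref{lem:gl}.
\end{proof}

\section{Proofs}
\label{sec:proofs}

Let $F\in\cT_{n}(\lambda)$ and set
\begin{equation*}
  P:=e^{i\theta}F_{-}=a_{n}\prod_{j=1}^{n}(z-u_{j}),\qquad
  P_{j}:=\frac{P}{z-u_{j}},\qquad
  P_{jk}:=\frac{P}{(z-u_{j})(z-u_{k})}\quad(j<k).
\end{equation*}
The points $u_{j}\in\T$ are the zeros of $F$ rotated by $\lambda/2$. Hence
$P_{j}\in\cT_{n-1}(\lambda)$ and $P_{jk}\in\cT_{n-2}(\lambda)$.

\begin{lemma}
  \label{lem:id}
  There are $c_{1},\ldots,c_{n}\geq0$ with sum $1$ such that, with
  $w_{jk}:=c_{j}c_{k}|u_{j}-u_{k}|^{2}$, every polynomial $g$ satisfies
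  \begin{align}
    \label{eq:one}
    |g*z\Delta F|^{2}-|g*\Gamma F|^{2}&=\sum_{j}c_{j}\,W(g,P_{j}),\\
    \label{eq:two}
    |g*\Delta F|^{2}-|g*\Gamma F|^{2}&=\sum_{j<k}w_{jk}\,W(g,P_{jk}).
  \end{align}
  If $F\in\oT_{n}(\lambda)$, then all $w_{jk}$ are positive. If $f$ is not
  pre-extremal, then at least one of them is positive.
\end{lemma}

\begin{proof}
  There are numbers $c_{j}$ with $\Delta F=\sum_{j}c_{j}P_{j}$. For
  $\lambda=0$ take $c_{j}=1/n$. For $\lambda>0$ the $u_{j}$ are distinct, and
  we take $c_{j}=\Delta F(u_{j})/P_{j}(u_{j})$. Comparing leading coefficients
  gives $\sum_{j}c_{j}=1$. Since $e^{i\theta}\Gamma F=P-z\Delta F$ by
  (\ref{eq:pm}), and $P-zP_{j}=-u_{j}P_{j}$, we obtain
  \begin{equation}
    \label{eq:pf}
    \Delta F=\sum_{j}c_{j}P_{j},\qquad
    -e^{i\theta}\Gamma F=\sum_{j}c_{j}u_{j}P_{j}.
  \end{equation}
  To see that $c_{j}\geq0$ when $\lambda>0$, note that Lemmas \ref{lem:ineq}
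  and \ref{lem:gl} give $|P-z\Delta F|<|z\Delta F|$ in $\E$. This means
  \begin{equation*}
    \Re\sum_{j}c_{j}\frac{z}{z-u_{j}}>\frac{1}{2},\qquad z\in\E.
  \end{equation*}
  For $z\in\E$ near $u_{j}$ the quotient $z/(z-u_{j})$ takes all sufficiently
  large values with real part $>\frac12$, while the other terms stay bounded.
  This forces $c_{j}\geq0$.

  We now use Lagrange's identity
  \begin{equation*}
    \Bigl|\sum_{j}c_{j}x_{j}\Bigr|^{2}
    =\sum_{j}c_{j}|x_{j}|^{2}-\sum_{j<k}c_{j}c_{k}|x_{j}-x_{k}|^{2},
    \qquad x_{j}\in\C,
  \end{equation*}
  with $x_{j}=g*zP_{j}$, with $x_{j}=g*P_{j}$, and with $x_{j}=g*u_{j}P_{j}$.
  Because of (\ref{eq:pf}) and
  \begin{equation*}
    P_{j}-P_{k}=(u_{j}-u_{k})P_{jk},\qquad
    u_{j}P_{j}-u_{k}P_{k}=(u_{j}-u_{k})zP_{jk},
  \end{equation*}
  the results are
  \begin{align*}
    |g*z\Delta F|^{2}&=\sum_{j}c_{j}|g*zP_{j}|^{2}
    -\sum_{j<k}w_{jk}|g*zP_{jk}|^{2},\\
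    |g*\Delta F|^{2}&=\sum_{j}c_{j}|g*P_{j}|^{2}
    -\sum_{j<k}w_{jk}|g*P_{jk}|^{2},\\
    |g*\Gamma F|^{2}&=\sum_{j}c_{j}|g*P_{j}|^{2}
    -\sum_{j<k}w_{jk}|g*zP_{jk}|^{2}.
  \end{align*}
  Subtracting the third line from the first and from the second gives
  (\ref{eq:one}) and (\ref{eq:two}).

  If $F\in\oT_{n}(\lambda)$, then the $u_{j}$ are distinct and
  $c_{j}P_{j}(u_{j})=\Delta F(u_{j})\neq0$ by Lemma \ref{lem:gl}, so all
  $w_{jk}$ are positive. If all $w_{jk}$ vanish, then the $u_{j}$ with
  $c_{j}>0$ have a common value $u$, and (\ref{eq:pf}) gives
  $-e^{i\theta}\Gamma F=u\Delta F$. Thus $-e^{i\theta}a_{k}=ua_{k+1}$ for
  $k<n$, and $f$ is pre-extremal.
\end{proof}

To pass from $\E$ to $\cE$ we use the following observation. If polynomials
$X$, $Y$ and a constant $c>0$ satisfy
\begin{equation}
  \label{eq:order}
  |X|^{2}\geq c\,(1-|z|^{-2})\,|Y|^{2}\quad\mbox{in }\E,
\end{equation}
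then every zero $z_{0}\in\cE$ of $X$ is a zero of $Y$. This is clear for
$z_{0}\in\E$. For $z_{0}\in\T$ put $z=\rho z_{0}$ and let $\rho\downarrow1$.
The left-hand side is then $O((\rho-1)^{2})$, whereas $1-\rho^{-2}$ vanishes
only to the first order.

\begin{proof}[Proof of Theorem \ref{thm:key}]
  Write $R=r*Q_{n-1}$. Comparing coefficients shows that
  \begin{equation*}
    r*\Gamma F=f*R\qquad\mbox{and}\qquad z\,(r*\Delta F)=f*zR.
  \end{equation*}
  Hence (\ref{eq:two}) with $g=r$ is the formula (\ref{eq:rec}). For $n=1$ the
  sum in (\ref{eq:rec}) is empty. For $n\geq2$ the pairs $(R,P_{jk})$ satisfy
  the hypotheses of the theorem with $n-1$ in place of $n$, so by induction
  $W(r,P_{jk})\geq0$ in $\E$. This proves (\ref{it:ineq}).

  In (\ref{it:strict}) we may assume $n\geq2$, since for $n=1$ the polynomial
  $f*zR$ is a nonzero multiple of $z$. By (\ref{eq:rec}) and (\ref{it:ineq}),
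  for all $j<k$,
  \begin{equation*}
    |f*zR|^{2}\geq W(f,R)\geq w_{jk}W(r,P_{jk})
    \geq w_{jk}(1-|z|^{-2})\,|r*zP_{jk}|^{2}\quad\mbox{in }\E.
  \end{equation*}
  Suppose $f*zR$ vanishes at $z_{0}\in\cE$. Then, by the observation above,
  \begin{equation}
    \label{eq:vanish}
    (r*zP_{jk})(z_{0})=0\quad\mbox{whenever}\quad w_{jk}>0.
  \end{equation}
  If $F\in\oT_{n}(\lambda)$, this applies to $P_{12},\ldots,P_{1n}$. Up to
  constant factors these form the Lagrange basis for the nodes
  $u_{2},\ldots,u_{n}$, so $z^{n-2}$ is a linear combination of them. Hence
  $(r*z^{n-1})(z_{0})=0$, which is impossible because $r$ has degree $n-1$.
  This proves the first case of (\ref{it:strict}) in all degrees. In the second
  case some $w_{jk}$ is positive, and (\ref{eq:vanish}) contradicts the first
  case, applied to the pair $(R,P_{jk})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suffridge}]
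  The polynomial $H:=F*_{\lambda}G$ is symmetric of degree $n$, and
  $z\Delta H=g*z\Delta F$. Choose $j$ with $c_{j}>0$. By (\ref{eq:one}) and
  Theorem \ref{thm:key}(\ref{it:ineq}),
  \begin{equation*}
    |z\Delta H|^{2}\geq\sum_{k}c_{k}W(g,P_{k})
    \geq c_{j}(1-|z|^{-2})\,|g*zP_{j}|^{2}\quad\mbox{in }\E.
  \end{equation*}
  This is of the form (\ref{eq:order}), and $g*zP_{j}$ has no zeros in $\cE$ by
  Theorem \ref{thm:key}(\ref{it:strict}). Hence $\Delta H$ has none either, and
  $H\in\oT_{n}(\lambda)$ by Lemma \ref{lem:gl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(\ref{it:conv})]
  Since $Q_{n}\in\cT_{n}(\lambda)\subset\cD_{n}(\lambda)$ and
  $Q_{n}*_{\lambda}G=G$, the stated condition implies $G\in\oD_{n}(\lambda)$.

  Conversely, let $F\in\cD_{n}(\lambda)$, $G\in\oD_{n}(\lambda)$, and
  $H:=F*_{\lambda}G$, and denote the coefficients of $g$ by $b_{k}$. If
  $F\in\cT_{n}(\lambda)$ and $G\in\oT_{n}(\lambda)$, then Theorem
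  \ref{thm:suffridge} applies. Otherwise $|a_{0}b_{0}|<|a_{n}b_{n}|$ by Lemma
  \ref{lem:pencil}, and by part (\ref{it:open}) of that lemma it suffices to
  show that
  \begin{equation}
    \label{eq:goal}
    H+\zeta H^{*n}\in\oT_{n}(\lambda)\quad\mbox{for all}\quad\zeta\in\T.
  \end{equation}
  If $F\in\cT_{n}(\lambda)$ and $F^{*n}=cF$, then
  $H+\zeta H^{*n}=F*_{\lambda}(G+c\zeta G^{*n})$. If $G\in\oT_{n}(\lambda)$ and
  $G^{*n}=cG$, then $H+\zeta H^{*n}=(F+c\zeta F^{*n})*_{\lambda}G$. In both
  cases (\ref{eq:goal}) follows from Lemma \ref{lem:pencil} and Theorem
  \ref{thm:suffridge}.

  In the remaining case $F\notin\cT_{n}(\lambda)$ and
  $G\notin\oT_{n}(\lambda)$. Consider
  \begin{equation*}
    p_{z}(\zeta):=z^{1-n}\,
    \Delta\bigl[(F+\zeta F^{*n})*_{\lambda}(G+\zeta G^{*n})\bigr](z).
  \end{equation*}
  This is a polynomial in $\zeta$ of degree at most $2$ which depends
  continuously on $z\in\cE\cup\{\infty\}$. By Lemma \ref{lem:pencil}, Theorem
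  \ref{thm:suffridge}, and Lemma \ref{lem:gl}, it has no zeros on $\T$ when
  $z\in\cE$. Furthermore,
  $p_{\infty}(\zeta)=(a_{n}+\zeta\overline{a}_{0})(b_{n}+\zeta\overline{b}_{0})$
  has no zeros in $\overline{\D}$. By the argument principle no $p_{z}$ has a
  zero in $\overline{\D}$, and so
  $p_{z}(\zeta)=p_{z}(0)(1-\alpha\zeta)(1-\beta\zeta)$ with $p_{z}(0)\neq0$ and
  $\alpha,\beta\in\D$. The coefficient of $\zeta^{2}$ is therefore smaller in
  modulus than the constant term, that is,
  \begin{equation*}
    |\Delta[H^{*n}]|<|\Delta H|\quad\mbox{in }\cE.
  \end{equation*}
  Hence $\Delta[H+\zeta H^{*n}]$ has no zeros in $\cE$ for $\zeta\in\T$, and
  Lemma \ref{lem:gl} gives (\ref{eq:goal}).
\end{proof}

For the last two parts note that
\begin{equation}
  \label{eq:Q}
  Q_{n-1}(\mu;z)\in\oT_{n-1}(\lambda)\quad\mbox{for}\quad
  \lambda<\mu\leq\frac{2\pi}{n},
\end{equation}
because consecutive zeros of this polynomial are at least $\mu$ apart.

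\begin{proof}[Proof of Theorem \ref{thm:main}(\ref{it:mono})]
  Suppose first that $h\in\mathcal{P}\cT_{n}(\lambda)$ is not pre-extremal. By
  (\ref{eq:Q}) and Theorem \ref{thm:key}(\ref{it:strict}),
  $h*zQ_{n-1}(\mu;z)$ has no zeros in $\cE$. By Lemma \ref{lem:gl}, with $\mu$
  in place of $\lambda$, this says that $h\in\mathcal{PT}_{n}(\mu)$.

  If $f\in\mathcal{P}\cT_{n}(\lambda)$, then $f+\zeta f^{*n}=2f$ for one
  $\zeta\in\T$. So $f$ is not pre-extremal, and we can take $h=f$. Otherwise
  Lemma \ref{lem:pencil}(\ref{it:closed}) gives $|a_{0}|<|a_{n}|$ and allows us
  to take $h=f+\zeta f^{*n}$ for every $\zeta\in\T$. Lemma
  \ref{lem:pencil}(\ref{it:open}), with $\mu$ in place of $\lambda$, then shows
  that $f\in\mathcal{PD}_{n}(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(\ref{it:union})]
  Let $S:=Q_{n-1}(\frac{2\pi}{n};z)=1+z+\cdots+z^{n-1}$. Then $f*zS=f-a_{0}$
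  and $f*S=f-a_{n}z^{n}$. Their difference $a_{n}z^{n}-a_{0}$ has no zeros in
  $\cE$. Since $\Re w>\frac12$ means $|w-1|<|w|$, condition (\ref{eq:half}) is
  equivalent to
  \begin{equation}
    \label{eq:limit}
    |f*S|<|f*zS|\quad\mbox{in }\cE.
  \end{equation}

  Suppose $f\in\mathcal{PD}_{n}(\lambda)\setminus\mathcal{PT}_{n}(\lambda)
  =\mathcal{PD}_{n}^{\circ}(\lambda)$. For every $\zeta\in\T$ we have
  $f+\zeta f^{*n}\in\mathcal{PT}_{n}(\lambda)$ by Lemma
  \ref{lem:pencil}(\ref{it:open}). By (\ref{eq:Q}) and Theorem
  \ref{thm:key}(\ref{it:strict}), $(f+\zeta f^{*n})*zS$ has no zeros in $\cE$.
  Now Lemma \ref{lem:max}(\ref{it:nonsym}) gives (\ref{eq:limit}).

  Conversely, if (\ref{eq:limit}) holds, then $|z|^{-n}(|f*zS|-|f*S|)$ is
  continuous and positive on the compact set $\cE\cup\{\infty\}$, its value at
  $\infty$ being $|a_{n}|$. It stays positive when $S$ is replaced by
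  $Q_{n-1}(\lambda;z)$ with $\lambda<\frac{2\pi}{n}$ close enough to
  $\frac{2\pi}{n}$. For such $\lambda$, Lemma \ref{lem:ineq} shows that
  $f\in\mathcal{PD}_{n}^{\circ}(\lambda)$.
\end{proof}

\end{document}
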